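\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Exceptional primes for core blocks]{Exceptional primes for core blocks of Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\h}{\mathcal{H}_{n,r}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\KL}{\underline{H}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\rw}{rw}
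\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
We determine which sets of core blocks of Ariki--Koike algebras of a given level have characteristic-free decomposition numbers outside a finite set of primes. The answer is governed by an invariant that we call the reduced weight, which can stay bounded while the weight tends to infinity. The primes at which the adjustment matrix is not the identity are bounded in terms of the reduced weight alone. Conversely, in a fixed level, any given prime occurs for every core block of sufficiently large reduced weight.
\end{abstract}

\maketitle

\section{Introduction}

The blocks of the Ariki--Koike algebras $\h$ are cyclotomic quiver Hecke algebras~\cite{BK1}. In characteristic $0$ their graded decomposition numbers are the coefficients of a canonical basis, and in characteristic $p$ one must multiply by an adjustment matrix~\cite{BK2}. We call $p$ \emph{exceptional} for a block if this matrix is not the identity. For $r=1$, James conjectured that no exceptional prime exceeds the weight of the block. Williamson disproved this~\cite{W2}, and Speyer has found a counterexample of weight six~\cite{Sp}.

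Lyle and Ruff~\cite{LR} asked when the adjustment matrix is the identity, and what part the weight plays in the answer. They worked with core blocks, a class which contains every block when the quantum characteristic satisfies $e=0$ or $e>n$. A core block of level two has no exceptional primes, whatever its weight~\cite{BS}, and Lyle and Ruff proved the same for the core blocks of weight two. Exceptional primes do occur for core blocks~\cite{W1}, and recent work of Goertzen, Lacabanne, Tubbenhauer and Vaz~\cite{GLTV} shows that every prime occurs in level three.

In this paper we find the invariant which controls the exceptional primes of a core block. The multipartitions in such a block correspond to the $0$--$1$ matrices with given row sums $\rho_1\geq\dots\geq\rho_r$ and given column sums $\kappa_1,\dots,\kappa_N$; see Section~\ref{S:Core}. Set
\begin{equation}\label{E:m}
m_h=\sum_{t=1}^N\min(\kappa_t,h)-(\rho_1+\dots+\rho_h).
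\end{equation}
Up to conventions, $(m_1,\dots,m_{r-1})$ is the moving vector of Li and Qi~\cite{LQ}. Its entries are non-negative and their sum is the weight. We define the \emph{reduced weight} of the block $B$ to be
\[
\rw(B)=\min_H\ \sum_{h\notin H}m_h,
\]
where $H$ runs over the subsets of $\{1,\dots,r-1\}$ containing no two consecutive integers. Thus $\rw(B)=0$ in level two, and $\rw(B)=\min(m_1,m_2)$ in level three.

\begin{thm}\label{T:Small}
For every $c\geq0$ there is an integer $p_0(c)$ with the following property. If $B$ is a core block with $\rw(B)\leq c$, for any $n$, $r$, $e$ and multicharge, then the graded decomposition numbers of $B$ in characteristic $p>p_0(c)$ are equal to those in characteristic $0$.
\end{thm}

\begin{thm}\label{T:Large}
For every level $r$ and every prime $p$ there is an integer $c$ such that $p$ is exceptional for every core block $B$ of level $r$ with $\rw(B)>c$.
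\end{thm}

So for any set of core blocks of a fixed level there are only two possibilities. If the reduced weight is bounded on the set, then finitely many primes are exceptional for its members. Otherwise every prime is. Theorem~\ref{T:Small} has a geometric form, which extends the characteristic-independence that Zelevinsky's small resolutions~\cite{Z} give for Grassmannians.

\begin{thm}\label{T:Flags}
For every $c$ there is a finite set of primes outside which the following holds. For all $d_1<\dots<d_t<k<n$ with $d_t\leq c$, the stalks and costalks of the integral intersection complexes of the Schubert varieties in $\mathrm{Fl}(d_1,\dots,d_t,k;\C^n)$ have no $p$-torsion.
\end{thm}

The blocks in Theorem~\ref{T:Small} have unbounded weight, so they do not fall into finitely many Morita classes. We first use modular Koszul duality to exchange the rows and columns of the matrices. We then show that if two matrices give a non-zero adjustment number, their columns can be grouped into a bounded number of tableaux. The simple modules labelled by a bounded number of tableaux turn out to be products of modules from a finite list. For Theorem~\ref{T:Large} we show that an example from~\cite{GLTV} can be placed inside any block of large reduced weight. We do not compute $p_0(c)$, and we do not treat blocks which are not core blocks.

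\section{Preliminaries}

\subsection{The Ariki--Koike algebras}
Let $e\in\{0,2,3,\dots\}$. By~\cite{BK1}, a block of $\h$ is a cyclotomic quiver Hecke algebra $R^\Lambda_\alpha$ for the linear quiver if $e=0$, and for the cyclic quiver with $e$ vertices otherwise. This algebra is defined over $\Z$ and we consider it over all fields. It does not depend on the order of the multicharge. The classes of its indecomposable graded projective modules form a basis of a weight space of the highest weight module $V(\Lambda)$. In characteristic $0$ this is the canonical basis, and the graded adjustment matrix is the transition matrix between the bases in characteristics $0$ and $p$; see~\cite{BK2}.

\subsection{Core blocks}\label{S:Core}
A block is a \emph{core block} if $e=0$ or if none of its multipartitions has a removable rim $e$-hook. We use Fayers' description~\cite{F}, in the form given in~\cite[\S2.4]{LR}.

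Suppose $e\geq2$. After changing the charges by multiples of $e$, there are integers $\beta_i\equiv i\pmod e$, for $i\in\Z/e\Z$, with the following property. In the abacus display of each component of each multipartition in the block, runner $i$ has beads in all positions less than $\beta_i$ and in no position greater than $\beta_i$. A multipartition is then recorded by the $0$--$1$ matrix which says, for each component, which of the positions $\beta_i$ are occupied. The columns are arranged in increasing order of the $\beta_i$. If $e=0$ we use instead the positions in a sufficiently long interval. Our results hold for any such choice.

The block consists of all the matrices with given row and column sums. Let $\rho$ be the partition formed by the row sums and $\kappa=(\kappa_1,\dots,\kappa_N)$ the sequence of column sums. We say that the block has \emph{type} $(\rho,\kappa)$. The rank of the algebra plays no further part, and from now on $n=|\rho|$. We write $\rho'$ for the conjugate partition and $[k]=\{1,\dots,k\}$.

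\begin{ex}
The indecomposable core blocks of level three and weight two studied in~\cite{LR} have $(m_1,m_2)=(1,1)$. If $\rho=(a,b,c)$ and $\kappa=(1^n)$ then $(m_1,m_2)=(b+c,c)$, so the weight is $b+2c$ and the reduced weight is $c$.
\end{ex}

The next lemma is an instance of Scopes equivalence; compare~\cite{CT,LR}.

\begin{lemma}\label{L:Linear}
A core block of type $(\rho,\kappa)$ has the same adjustment matrices as the cyclotomic quiver Hecke algebra of type $A_{N-1}$ which categorifies the $\kappa$-weight space of the $\mathfrak{gl}_N$-module $V(\rho')$.
\end{lemma}

\begin{proof}
If $e=0$, or if the $\beta_i$ are consecutive integers, then only $N-1$ consecutive residues can occur and the two algebras coincide. Otherwise, since the differences $\beta_i-\beta_{i-1}$ are congruent to $1$ and sum to $0$, one of them is at least $e+1$. For this $i$, no multipartition in the block has an addable $i$-node. A divided power of $i$-restriction is therefore an equivalence onto another block, over every field~\cite{CR}. This replaces $\beta_i$ and $\beta_{i-1}$ by $\beta_i-1$ and $\beta_{i-1}+1$ and does not change the matrices. As it decreases $\sum\beta_j^2$, the lemma follows by induction.
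\end{proof}

\subsection{Words and \texorpdfstring{$p$}{p}-canonical bases}
Let $\KL_w$ and ${}^p\KL_w$ be the Kazhdan--Lusztig and $p$-canonical bases of the Hecke algebra of $\sym_n$, and write ${}^p\KL_w=\sum_y g_p(y,w)\KL_y$. Let $w_0$ be the longest element.

\begin{theorem}[\cite{JW,Je,JP}]\label{T:pcan}
The following hold.
\begin{enumerate}
\item Each $g_p(y,w)$ is a bar-invariant element of $\N[v,v^{-1}]$, and $g_p(w,w)=1$. If $g_p(y,w)\neq0$ then $y\leq w$, and every left or right descent of $w$ is one of $y$.
\item If a left or right star operation is defined on both $y$ and $w$, then $g_p(y^*,w^*)=g_p(y,w)$.
\item If $y,w$ lie in a standard parabolic subgroup $W_J$ and $z$ is minimal in $W_Jz$, then $g_p(yz,wz)=g_p(y,w)$.
\end{enumerate}
\end{theorem}

Let $x$ be a word of length $n$ in the alphabet $[r]$. Its standardisation $\st(x)\in\sym_n$ numbers the letters in increasing order, with equal letters numbered from left to right. Put $u_x=\st(x)^{-1}$ and $w_x=u_xw_0$. Then $i$ is a left descent of $u_x$ if $x_i>x_{i+1}$, and of $w_x$ otherwise. For words with the same content we set
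\[
a_p(x,y)=g_p(u_x,u_y),\qquad a^!_p(x,y)=g_p(w_x,w_y).
\]

A \emph{column} is a strictly decreasing word, which we identify with its set of letters. A \emph{$\kappa$-word} is a concatenation of columns of lengths $\kappa_1,\dots,\kappa_N$. The set $\W(\rho,\kappa)$ of $\kappa$-words of content $\rho$ is in bijection with the matrices above. If $I$ is an interval in $[N]$, then $x_I$ denotes the factor of $x$ formed by the columns in $I$.

We use the Robinson--Schensted correspondence, and speak of the $P$-symbol, $Q$-symbol and shape of a word. By the positivity criterion for Kostka numbers, a word of shape $\pi$ and length $\sum_t\kappa_t$ is Knuth equivalent to a $\kappa$-word if and only if
\begin{equation}\label{E:Kostka}
\pi_1+\dots+\pi_j\leq\sum_t\min(\kappa_t,j)\quad\text{for all }j.
\end{equation}
A word is a \emph{lattice word} if the content of every suffix is a partition. The lattice words of content $\rho$ form one Knuth class, of shape $\rho$. A lattice word of content $(m^d)$ is \emph{balanced} on $[d]$. A balanced word $z$ generates a trivial $\mathfrak{sl}_d$-crystal. Hence, for a word $x$ in the alphabet $[d]$, the words $xz$ and $zx$ are Knuth equivalent, and their $Q$-symbols depend only on $z$ and on the $Q$-symbol of $x$.

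\begin{lemma}\label{L:Moves}
Let $x,y$ be words with the same content. The following operations change neither $a_p(x,y)$ nor $a^!_p(x,y)$.
\begin{enumerate}
\item Adding or deleting a common prefix or suffix.
\item Choosing factors of $x$ and $y$ which occupy the same positions and have the same $Q$-symbol, and replacing them by Knuth equivalent words which again have the same $Q$-symbol.
\item Inserting a word which is balanced on $[d]$ at the same place in $x$ and $y$, if both are words in $[d]$.
\item Interchanging columns $t$ and $t+1$, if $x,y$ are $\kappa$-words and, in each of them, one of these two columns contains the other.
\end{enumerate}
The last operation preserves Knuth classes.
\end{lemma}

\begin{proof}
Part (1) is Theorem~\ref{T:pcan}(3). In (2), the two replacements are made by elementary Knuth relations at the same sequence of positions, since these positions can be read from the $Q$-symbols. Such a relation acts on $u_x$ and $w_x$ by a left star operation, so Theorem~\ref{T:pcan}(2) applies. For (3), append the balanced word by (1) and move it past one letter at a time by (2). For (4), let $S\subseteq S'$ be columns. Then $S'$ is balanced on the alphabet $S'$, so $SS'$ and $S'S$ are Knuth equivalent. Their $P$-symbol has the two columns $S'$ and $S$, so their $Q$-symbols depend only on $|S|$ and $|S'|$. Now apply (2).
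\end{proof}

\begin{proposition}\label{P:Dictionary}
A prime $p$ is exceptional for a core block of type $(\rho,\kappa)$ if and only if $a_p(x,y)\neq0$ for two distinct lattice words $x,y\in\W(\rho,\kappa)$.
\end{proposition}

\begin{proof}
For a composition $\nu$ of $n$ with $N$ parts, consider the $P_\nu$-equivariant parity complexes on $GL_n/P_{\rho'}$ with coefficients in a field of characteristic $p$. The indecomposable ones have classes ${}^p\KL_w$, where $w$ is longest in $\sym_\nu w\sym_{\rho'}$. By~\cite[\S6]{KL}, the sum of these categories over $\nu$ is a graded $2$-representation of $\mathfrak{sl}_N$.

Factor out the subrepresentation generated by the weights which do not occur in $V(\rho')$. Over $\Q(v)$, the Grothendieck group of this subrepresentation is spanned by the $\KL_w$ with $w\notin\Gamma$, where $\Gamma$ is the left cell of the longest element of $\sym_{\rho'}$. By unitriangularity, the surviving indecomposable objects are labelled by elements of $\Gamma$.

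The quotient categorifies $V(\rho')$. It is generated by a highest weight object whose endomorphism ring $E$ is commutative, non-negatively graded and one-dimensional in degree $0$. Rouquier's theorem on minimal categorifications~\cite[\S4]{Ro} identifies it with the projective modules for the cyclotomic quiver Hecke algebras deformed over $E$. Factoring out $E_{>0}$ does not change the classes of the indecomposable projective modules. So, by Lemma~\ref{L:Linear}, the entries of the adjustment matrix are the $g_p(y,w)$ for those $y,w\in\Gamma$ whose left descents include the generators of $\sym_\kappa$.

The $u_x$, for $x$ a lattice word of content $\rho$, form a left cell with the same shape $\rho'$ as $\Gamma$. A sequence of right star operations carries one cell to the other, preserving left descents and the $g_p(y,w)$. Finally, the left descents of $u_x$ include the generators of $\sym_\kappa$ exactly when $x$ is a $\kappa$-word.
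\end{proof}

\begin{proposition}\label{P:Koszul}
If $a^!_p(y,x)=0$ for all distinct $x,y\in\W(\rho,\kappa)$, then $a_p(x,y)=0$ for all distinct $x,y\in\W(\rho,\kappa)$.
\end{proposition}

\begin{proof}
We use the mixed derived category of the flag variety with coefficients of characteristic $p$. Its Grothendieck group is the Hecke algebra, and the parity sheaf $\mathcal E_w$ has class ${}^p\KL_w$. Let $\mathcal L_w$ denote the simple perverse objects. By the Koszul and Ringel dualities of Achar and Riche~\cite{AR}, the standard multiplicities of the projective cover of $\mathcal L_z$ are the coefficients of ${}^p\KL_{zw_0}$ in the standard basis. Reciprocity and the Kazhdan--Lusztig inversion formula then give
\begin{equation}\label{E:Koszul}
\KL_w=\sum_z g_p(ww_0,zw_0)|_{v\mapsto-v}\,[\mathcal L_z].
\end{equation}
Let $K$ be the span of the $\KL_z$ for which $z$ has a left descent in $\sym_\kappa$. By \eqref{E:Koszul} and Theorem~\ref{T:pcan}(1), it is also the span of the corresponding $[\mathcal L_z]$.

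Consider the averaging functor to the mixed Whittaker category for $\sym_\kappa$. By~\cite[\S6]{AMRW}, it is exact for the perverse $t$-structures and induces the quotient by $K$ on Grothendieck groups. For $w$ minimal in $\sym_\kappa w$, it sends the parity, standard and costandard objects labelled by $w$ to their Whittaker counterparts. Hence it sends $\mathcal L_w$, the image of the standard object in the costandard one, to the simple Whittaker object.

Let $x\in\W(\rho,\kappa)$ and $w=w_x$. By Theorem~\ref{T:pcan}(1), every term of ${}^p\KL_w$ is labelled by some $w_y$ with $y$ of content $\rho$. So the hypothesis says that ${}^p\KL_w\equiv\KL_w$ modulo $K$. The stalks and costalks of the Whittaker parity sheaf are then given by antispherical Kazhdan--Lusztig polynomials, and satisfy the strict degree bounds which characterise the simple object. Therefore $[\mathcal L_w]\equiv\KL_w$ modulo $K$. Comparing the coefficients of $[\mathcal L_{w_y}]$ in \eqref{E:Koszul} gives the result.
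\end{proof}

\subsection{Tensor space and quiver Hecke algebras}\label{S:Tensor}
In this subsection $\rho$ may be any composition with $r$ parts. Let $V$ be the natural module for $U_v(\mathfrak{gl}_r)$, with basis $\se_1,\dots,\se_r$. We use the coproduct
\[
\Delta(F_h)=1\otimes F_h+F_h\otimes K_h,\qquad \Delta(E_h)=E_h\otimes1+K_h^{-1}\otimes E_h.
\]
Then $V^{\otimes n}$ has a standard basis $\se_x$ and a canonical basis $C_x$, both indexed by words. Its $\rho$-weight space is the Grothendieck group of the Borel-equivariant parity complexes on the variety $X_\rho$ of flags $V_{r-1}\subseteq\dots\subseteq V_1\subseteq\C^n$ with $\dim V_h=\rho_{h+1}+\dots+\rho_r$. Here $C_x$ corresponds to $\KL_{w_x}$; see~\cite{FKK}. The indecomposable parity complexes in characteristic $p$ therefore have the classes
\[
{}^pC_x=\sum_y a^!_p(y,x)\,C_y.
\]

Let $\nu=(\nu_1,\dots,\nu_l)$ be a composition of $n$. Consider representations of the quiver
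\[
r-1\to\dots\to1\to0\to-1\to\dots\to1-l
\]
which have dimension $\dim V_h$ at $h>0$ and $n-\nu_1-\dots-\nu_j$ at $-j\leq0$. On an open set, the maps leading to vertex $0$ are injective and the others are surjective. The quotient stack of this open set is $P_\nu\backslash X_\rho$. Its points are labelled by the concatenations of weakly increasing words of lengths $\nu_1,\dots,\nu_l$.

By Maksimau's theorem~\cite{Ma,W1}, the graded projective modules for the quiver Hecke algebra, over any field, are equivalent to the equivariant parity complexes on the space of representations. The restriction of an indecomposable parity complex to an open set is indecomposable or zero. So each of our words $y$ labels a simple module $L(y)$ over $\Q$, and the simple module labelled $x$ occurs in its reduction modulo $p$ with graded multiplicity $a^!_p(y,x)$.

Fix $l$ and $r$, let $\nu$ and $\rho$ vary, and forget the grading. Under the induction product $\circ$, the classes of the $L(y)$ span the polynomial ring in the entries of an $l\times r$ matrix. They form its dual canonical basis, which is dual to the basis $C_y$ of $\bigoplus_\nu S^{\nu_1}V\otimes\dots\otimes S^{\nu_l}V$ at $v=1$; see~\cite{Br}.

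A simple module $A$ is \emph{real} if $A\circ A$ is simple. Kang, Kashiwara, Kim and Oh attach a non-negative integer $\dd(A,X)$ to each pair of simple modules.

\begin{theorem}[{\cite[\S3.2, \S4.1]{KKKO}}]\label{T:KKKO}
Let $A,X,Y$ be simple modules over any field, with $A$ real.
\begin{enumerate}
\item The following are equivalent: $\dd(A,X)=0$; the module $A\circ X$ is simple; the graded classes of $A$ and $X$ commute up to a power of $v$.
\item Each composition factor $S$ of $X\circ Y$ has $\dd(A,S)\leq\dd(A,X)+\dd(A,Y)$.
\item If $\dd(A,X)>0$, then each composition factor $S$ of $A\circ X$ has $\dd(A,S)<\dd(A,X)$.
\end{enumerate}
\end{theorem}

\section{Core blocks of small reduced weight}

In this section we fix $r$, $c$ and a set $H\subseteq[r-1]$ with no two consecutive elements. We call the elements of $H$ \emph{heavy} and the other elements of $[r-1]$ \emph{light}. Theorems~\ref{T:Small} and~\ref{T:Flags} will follow from the next result.

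\begin{theorem}\label{T:Dual}
For all but finitely many primes $p$ the following holds. If $\rho$ is a composition with $r$ parts and the numbers \eqref{E:m} satisfy $\sum_{j\text{ light}}m_j\leq c$, then $a^!_p(y,x)=0$ for all distinct $x,y\in\W(\rho,\kappa)$.
\end{theorem}

\subsection{Grouping the columns}
We work over $\Q((v))$. The valuation $\val$ of a vector or of a linear map is the least $v$-adic valuation of its coordinates in the standard bases.

Let $\Lambda^k$ be the quantum exterior power of $V$, whose standard basis is indexed by the columns of length $k$. Put $T=\Lambda^{\kappa_1}\otimes\dots\otimes\Lambda^{\kappa_N}$. The quotient map $\wedge\colon V^{\otimes n}\to T$ has valuation $0$. It kills $C_x$ unless $x$ is a $\kappa$-word, in which case
\begin{equation}\label{E:Positive}
\wedge C_x\in\se_x+\sum_y v\N[v]\,\se_y,
\end{equation}
the coefficients being antispherical Kazhdan--Lusztig polynomials. The standard basis of a tensor product of exterior powers is a crystal basis at $v=0$, and the component containing $x$ has highest weight equal to the shape of $x$. The \emph{$j$-depth} of a weight vector in such a product is the coefficient of $\alpha_j$ in the difference between the highest weight of the product and the weight of the vector. For a vector of weight $\rho$ in $T$, it is $m_j$.

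Let $U_H$ be the subalgebra generated by the $E_h,F_h,K_h^{\pm1}$ with $h$ heavy. It is a tensor product of copies of $U_v(\mathfrak{sl}_2)$. If $j$ is light or $j=0$, let $D_j$ be the tensor product of the natural modules for the copies with $|h-j|=1$, and let $\sd_j$ be its highest weight vector. We identify $D_0$ with $U_H\se_1\subseteq V$. For a $U_v(\mathfrak{gl}_r)$-module $M$, let $\psi_0\colon M\otimes D_0\to M\otimes V$ be the inclusion.

\begin{lemma}\label{L:Psi}
Let $j$ be light and let $M$ be a tensor product of exterior powers. There is a unique linear map $\psi_j\colon M\otimes D_j\to M$ which commutes with the heavy $F_h$ and satisfies $\psi_j(m\otimes\sd_j)=F_jm$. It is $U_H$-linear. Its components are polynomials in $F_j$ and the heavy $F_h$, of degree one in $F_j$. On the part of $M$ of $j$-depth $a$ it has valuation at least $-a$.
\end{lemma}

\begin{proof}
The space $M\otimes\sd_j$ generates $M\otimes D_j$ under the heavy $F_h$, which gives uniqueness. For a heavy $h=j\pm1$, set $\psi_j(m\otimes F_h\sd_j)=(F_hF_j-vF_jF_h)m$. If both neighbours of $j$ are heavy, iterate this formula. The Serre relations say exactly that this map commutes with the heavy $F_h$. It commutes with $K_h$, and it commutes with $E_h$ on $M\otimes\sd_j$ and hence everywhere.

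Let $\mathcal M$ be the crystal lattice of $M$ and $\mathcal M_a$ its part of $j$-depth $a$. We have $F_jF_j^{(b)}=[b+1]_vF_j^{(b+1)}$, and only $b\leq a$ occurs in the $j$-string decomposition of $\mathcal M_a$. Hence $F_j\mathcal M_a\subseteq v^{-a}\mathcal M$. By the tensor product rule, every highest weight element of the $U_H$-crystal of $M\otimes D_j$ has $\sd_j$ as its second factor. By Nakayama's lemma, the depth $a$ part of the lattice of $M\otimes D_j$ is generated by $\mathcal M_a\otimes\sd_j$ under the heavy Kashiwara operators. These commute with $\psi_j$ and preserve $\mathcal M$, so the bound follows.
\end{proof}

Let $\bi$ be a sequence in $\{0,1,\dots,r-1\}$ with $n$ zeros. Define $\mathsf m(\bi)\in V^{\otimes n}$ by starting from $1$ and reading $\bi$ from left to right: for each $0$, tensor on the right with $\se_1$, and for each $h>0$, apply $F_h$. Deleting the heavy entries of $\bi$ leaves its \emph{skeleton} $(j_1,\dots,j_q)$. Composing $\psi_{j_1},\dots,\psi_{j_q}$ gives a $U_H$-linear map
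\[
\Psi\colon D_{j_1}\otimes\dots\otimes D_{j_q}\longrightarrow V^{\otimes n}.
\]
The domain is an outer tensor product, over $h\in H$, of tensor powers of the natural $U_v(\mathfrak{sl}_2)$-module. It has a standard basis $\se_\tau$ and a canonical basis $C_\sigma$, indexed by strings of signs. We write $|\sigma-\tau|$ for the Hamming distance.

\begin{lemma}\label{L:Heavy}
\begin{enumerate}
\item The coefficient of $\se_\tau$ in $C_\sigma$ has valuation at least $\frac12|\sigma-\tau|$.
\item The vector $\mathsf m(\bi)$ lies in the image of $\Psi$. For every $p$, each $\Psi(C_\sigma)$ is a combination of the ${}^pC_x$ with bar-invariant coefficients in $\N[v,v^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dual canonical basis is given by cup diagrams~\cite{FK}. So each entry of the inverse transition matrix is $0$ or $(-v)^{|\sigma-\tau|/2}$. By the triangle inequality, the matrices which satisfy the stated bound form a ring. It contains the inverse of each of its unitriangular elements.

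(2) Define a monomial in the domain of $\Psi$ by reading $\bi$, applying $F_h$ for each heavy entry $h$ and tensoring with $\sd_j$ for each other entry $j$. Then $\Psi$ sends this monomial to $\mathsf m(\bi)$. These monomials span the domain as $\bi$ runs over the sequences with the given skeleton.

Take $\nu=(1^n)$ in Section~\ref{S:Tensor}, and replace the $t$th zero of $\bi$ by $(1-t,\dots,-1,0)$. This gives an idempotent of the quiver Hecke algebra, and so a Lusztig sheaf. Over our open set, a flag of subrepresentations of this type induces at vertex $0$ the flag of kernels of the maps to the negative vertices. Hence the restriction of the sheaf to $X_\rho$ is the self-dual parity complex with class $\mathsf m(\bi)$.

Now consider the diagrams in which every crossing involves a heavy strand. For a heavy $h$, regard the $h$-strands as black and the $(h\pm1)$-strands as red. An $h$-strand passes freely through all other strands. Up to rescaling crossings by signs, the quiver Hecke relations for black and red strands are those of Webster's tensor product algebra for $\mathfrak{sl}_2$~\cite{We}, except that red strands may carry dots and a black strand may be leftmost. Let $\mathbb T$ be the tensor product of these algebras over $h\in H$. Induction followed by restriction to $X_\rho$ is an additive functor from graded projective $\mathbb T$-modules to parity complexes. It kills the idempotents with a leftmost black strand, since for them $\mathsf m(\bi)=0$.

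The dots on red strands are central and of positive degree. Factoring out these dots and these idempotents gives the tensor product of Webster's algebras. So the map on Grothendieck groups factors through the domain of $\Psi$, and it equals $\Psi$ because it does so on monomials.

Over any field, Webster's algebra is the Ext-algebra of a sum of parity complexes on a Grassmannian~\cite[\S3]{We}. Since Grassmannian Schubert varieties have small resolutions~\cite{Z}, the indecomposable projective modules have the classes $C_\sigma$. Lifting them to $\mathbb T$ shows that $\Psi(C_\sigma)$ is the class of a parity complex. It is bar-invariant because $C_\sigma$, the monomials and their images are.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{P:Few}
Let $\rho,\kappa$ be as in Theorem~\ref{T:Dual}, and suppose that $a^!_p(y,x)\neq0$ for some prime $p$ and $x,y\in\W(\rho,\kappa)$. Then in any family of disjoint intervals of $[N]$, there are at most $4c^2+c$ intervals $I$ for which $x_I$ and $y_I$ have different shapes.
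\end{proposition}

\begin{proof}
\emph{Step 1: building the columns.} Let $\gamma_k$ be the concatenation of the runs $(0,1,\dots,a-1)$ for $a=k,k-1,\dots,1$. We consider sequences $\bi$ formed from $\gamma_{\kappa_1},\dots,\gamma_{\kappa_N}$, in this order, by inserting any non-zero entries after each of them. We call the inserted entries \emph{free}.

Apply the operations of $\gamma_k$, and then project the $k$ new tensor factors to $\Lambda^k$. Let $0<j<k$. There are $k-j$ operators $F_j$, and only the first $k-j$ new letters are followed by one of them. On the other hand, any $k$ distinct letters include at least $k-j$ which exceed $j$. So in a term which survives the projection, each of these $k-j$ letters receives exactly one $F_j$. Working backwards from the last run, we see that every $F_j$ acts on the most recently added letter.

It follows that $\gamma_k$ has the effect of tensoring with the highest weight vector of $\Lambda^k$. By induction on $N$, the vectors $\wedge\mathsf m(\bi)$ span $T$.

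The same count applies to the maps $\psi_j$ for the light entries of $\gamma_k$. By the uniqueness in Lemma~\ref{L:Psi}, the part of $\psi_j$ in which $F_j$ acts on the last tensor factor is $1\otimes\psi_j$. That factor has $j$-depth $0$, so this part has valuation at least $0$. Therefore
\[
\wedge\circ\Psi=\Phi\circ\phi,
\]
where the two maps are as follows. The map $\phi$ is a tensor product of maps of valuation at least $0$. It sends the factors $D_j$ coming from $\gamma_{\kappa_t}$ to the part of $\Lambda^{\kappa_t}$ where all light depths vanish, and it is the identity on the factors $D_j$ coming from free entries. The map $\Phi$ is the composite of the $\psi_j$ for the free light entries.

The weight spaces of $\Lambda^k$ are one-dimensional. So if $\phi(\se_\tau)\neq0$, it is a multiple of one standard basis vector. Let $z(\tau)$ be the $\kappa$-word formed by the columns of that vector. Its $t$th column depends only on the signs of $\tau$ which come from $\gamma_{\kappa_t}$.

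\emph{Step 2: choosing $\sigma$.} By Theorem~\ref{T:pcan}(1), the $\wedge{}^pC_z$ for $\kappa$-words $z$ form a basis of $T$, and the other $\wedge{}^pC_z$ vanish. By Step 1 and Lemma~\ref{L:Heavy}(2), we may therefore choose $\bi$ and $\sigma$ so that ${}^pC_x$ occurs in $\Psi(C_\sigma)$. The coefficients of $\Psi(C_\sigma)$ in the canonical basis are bar-invariant elements of $\N[v,v^{-1}]$, and those of $C_x$ and $C_y$ are non-zero. By \eqref{E:Positive},
\begin{equation}\label{E:Low}
\text{the coefficients of $\se_x$ and $\se_y$ in $\Phi\phi(C_\sigma)$ have valuation at most $0$.}
\end{equation}
Comparing weights shows that $\bi$ has at most $c$ free light entries. So, by Lemma~\ref{L:Psi}, $\val\Phi\geq-c^2$ on the vectors whose columns have all light depths zero.

\emph{Step 3: the estimate.} Discard the intervals which have a free light entry between two of their columns. There are at most $c$ of these. For $\kappa$-words $z,z'$, let $\delta(z,z')$ be the number of remaining intervals on which their shapes differ.

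We claim that the coefficient of $\se_x$ in $\Phi\phi(\se_\tau)$ has valuation at least $\delta(x,z)-c^2$, where $z=z(\tau)$. For each interval $I$ counted by $\delta(x,z)$, let $\Pi_I$ be the projection of $\bigotimes_{t\in I}\Lambda^{\kappa_t}$ onto the isotypic component given by the shape of $x_I$. Each $\psi_j$ in $\Phi$ acts through $U_v(\mathfrak{gl}_r)$ on a tensor product which contains all or none of the columns in $I$. So $\Phi$ commutes with $\Pi_I$, and $\Phi=\sum\Pi\Phi\Pi$, where $\Pi$ runs over the products containing one of $\Pi_I$ and $1-\Pi_I$ for each $I$.

By the uniqueness theorem for crystal bases, $\Pi_I$ preserves the crystal lattice, and modulo $v$ it is the projection onto the span of the words with the same shape as $x_I$. Thus the column of $\Pi_I$ indexed by $z_I$, and the row of $1-\Pi_I$ indexed by $x_I$, are divisible by $v$. The intervals are disjoint, so each contributes a factor $v$ to every term of the sum. This proves the claim.

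By \eqref{E:Low} and Lemma~\ref{L:Heavy}(1), there is a string $\tau$ with $\phi(\se_\tau)\neq0$ and
\[
\tfrac12|\sigma-\tau|+\delta(x,z(\tau))\leq c^2.
\]
Similarly there is such a string $\tau'$ for $y$. Since $\delta(z(\tau),z(\tau'))\leq|\tau-\tau'|$, the triangle inequality gives $\delta(x,y)\leq4c^2$.
\end{proof}

\begin{corollary}\label{C:Few}
In the situation of Proposition~\ref{P:Few}, we may divide $[N]$ into at most $s=8c^2+2c+1$ intervals $I$ such that $x_I$ and $y_I$ always have the same $Q$-symbol.
\end{corollary}

\begin{proof}
Choose intervals $I_1,\dots,I_q$ with this property from left to right, each as long as possible. For $t<q$, let $J_t$ consist of $I_t$ and the next column. The $Q$-symbol on $J_t$ is determined by its shape and the $Q$-symbol on $I_t$, because the last column adds a vertical strip numbered from top to bottom. So the shapes of $x$ and $y$ differ on $J_t$. The $J_t$ with $t$ odd are disjoint, and hence $\lfloor q/2\rfloor\leq4c^2+c$.
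\end{proof}

\subsection{Products of real modules}
A \emph{tableau word} is a concatenation of the row reading words of $s$ semistandard tableaux with entries in $[r]$, of any shapes $\pi^1,\dots,\pi^s$. We read each tableau from its bottom row to its top row, and regard it as having $r$ rows, some of which may be empty. A tableau word $y$ then labels a simple module $L(y)$ as in Section~\ref{S:Tensor}, with $l=sr$. Its \emph{light depth} is the sum of the coefficients of the light simple roots in the difference between $\pi^1+\dots+\pi^s$ and the content of $y$.

\begin{proposition}\label{P:Real}
For all but finitely many primes $p$, the module $L(y)$ remains simple modulo $p$ for every tableau word $y$ of light depth at most $c$.
\end{proposition}

\begin{proof}
Divide the rows of the generic $sr\times r$ matrix into $s$ consecutive groups of $r$. For $S\subseteq[r]$, let $\Delta_{t,S}$ be the minor on the columns $S$ and the last $|S|$ rows of group $t$, with the sign which makes it dual canonical. Let $\mathcal A$ be the ring generated by these minors.

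The module $V(\pi)$ is a based quotient of $S^{\pi_r}V\otimes\dots\otimes S^{\pi_1}V$, and the basis vectors which survive are labelled by the reading words of tableaux~\cite{Br}. Tensor products of based maps are based~\cite[Ch.~27]{Lu}. So the classes $[L(y)]$ for tableau words $y$ form a basis of $\mathcal A$, namely the union of the dual canonical bases of the spaces $(V(\pi^1)\otimes\dots\otimes V(\pi^s))^*$. Light depth defines a non-negative grading on $\mathcal A$.

The part of degree $0$ is dual to the tensor product of the $U_H$-modules generated by the highest weight vectors. There the quasi-$R$-matrix acts as that of $U_H$. So this part of the basis is given by the crossingless diagrams of~\cite{FK}, one for each heavy $h$. Explicitly, write $\Delta^-_{t,h}=\Delta_{t,[h-1]\cup\{h+1\}}$. The basis elements of degree $0$ are the crossingless monomials in
\[
\Delta_{t,[k]},\qquad \Delta^-_{t,h},\qquad \Delta^-_{t,h}\Delta_{t',[h]}-\Delta_{t,[h]}\Delta^-_{t',h}\qquad(k\in[r],\ h\in H,\ t<t').
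\]
Whether a monomial is crossingless depends only on which factors occur, and is a condition on pairs of them. Hence there is a finite set $\mathcal R$ of real simple modules such that each $L(y)$ of light depth $0$ is a product $A_1^{\circ k_1}\circ\dots\circ A_q^{\circ k_q}$, with distinct $A_i\in\mathcal R$ and all $\dd(A_i,A_j)=0$. Here and below we ignore grading shifts.

Now let $y$ have light depth at most $c$. Then $[L(y)]$ is a combination of monomials in the minors, each containing at most $c$ minors of positive degree. There are finitely many products of at most $c$ minors. Let $\mathcal X$ be the finite set of simple modules whose classes occur in them. It follows that $L(y)$ is a composition factor of
\[
X\circ A_1^{\circ k_1}\circ\dots\circ A_q^{\circ k_q}
\]
for some $X\in\mathcal X$ and some $A_i$ as above.

Let $b$ be the largest value of $\dd$ on $\mathcal R\times\mathcal X$, and put $l_i=\min(k_i,b)$. The ungraded Grothendieck ring is commutative. So $L(y)$ is a composition factor of
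\begin{equation}\label{E:Product}
X'\circ A_1^{\circ(k_1-l_1)}\circ\dots\circ A_q^{\circ(k_q-l_q)}
\end{equation}
for some composition factor $X'$ of $X\circ A_1^{\circ l_1}\circ\dots\circ A_q^{\circ l_q}$. The possible $X'$ form a finite set $\mathcal X'$.

If $k_i>l_i$ then $\dd(A_i,X')=0$. Indeed, by Theorem~\ref{T:KKKO}, $\dd(A_i,-)$ vanishes on the composition factors of $X\circ A_i^{\circ b}$, and multiplying by the other $A_j$ does not increase it. By parts (1) and (2) of that theorem, the product \eqref{E:Product} and all of its partial products are simple. In particular, \eqref{E:Product} is $L(y)$.

Exclude the finitely many primes at which a member of $\mathcal X'$, or $A$ or $A\circ A$ for some $A\in\mathcal R$, becomes reducible. Let $p$ be any other prime, so that the members of $\mathcal R$ remain simple and real. Suppose that $Y$ remains simple modulo $p$ and that $Y\circ A$ is simple, where $A\in\mathcal R$. The graded characters of $Y$ and $A$ commute up to a power of $v$, and reduction does not change characters. By Theorem~\ref{T:KKKO}(1) in characteristic $p$, the module $Y\circ A$ remains simple. Applying this to the factors of \eqref{E:Product} in turn completes the proof.
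\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T:Dual}]
Let $p$ be a prime allowed by Proposition~\ref{P:Real}, and suppose that $a^!_p(y,x)\neq0$. Choose intervals $I$ as in Corollary~\ref{C:Few}, and replace each $x_I$ and $y_I$ by the reading word of its $P$-symbol. By Lemma~\ref{L:Moves}(2), we obtain tableau words $\hat x,\hat y$ with the same shapes and with $a^!_p(\hat y,\hat x)\neq0$. By \eqref{E:Kostka}, their light depth is at most $\sum_{j\text{ light}}m_j\leq c$. So $L(\hat y)$ remains simple, and $\hat x=\hat y$. Then $x_I$ and $y_I$ have the same $P$-symbol and the same $Q$-symbol for each $I$, so $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Small}]
For each level there are finitely many choices of $H$. So Theorem~\ref{T:Dual} and Propositions~\ref{P:Dictionary} and~\ref{P:Koszul} bound the exceptional primes in terms of $r$ and $c$. Let $p_0(c)$ be the largest of these bounds for $r\leq2c+2$. We show by induction on $r$ that it serves in every level.

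Let $r>2c+2$. There are more than $c$ light indices, so $m_h=0$ for some $0<h<r$. In every word of $\W(\rho,\kappa)$, the columns of length greater than $h$ then contain $[h]$, and the other columns are contained in $[h]$. By Lemma~\ref{L:Moves}(4) and Proposition~\ref{P:Dictionary}, we may assume that the longer columns come first. Suppose that there are $q$ of them.

In every matrix of the block, the first $h$ rows are full in the first $q$ columns, and the other rows are empty in the remaining columns. So the vertex $q$ does not occur in the root $\rho'-\kappa$. The algebra in Lemma~\ref{L:Linear} is therefore Morita equivalent to a tensor product of two such algebras, of levels $h$ and $r-h$. Their moving vectors are $(m_1,\dots,m_{h-1})$ and $(m_{h+1},\dots,m_{r-1})$. Both have reduced weight at most $c$, and the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Flags}]
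The flag variety is $X_\rho$ for a composition with $r\leq c+2$ parts. Take $\kappa=(1^n)$ and $H=\{1\}$. Then $m_h=\dim V_h$, and the light entries sum to at most $c(c+1)/2$. By Theorem~\ref{T:Dual}, we have ${}^pC_x=C_x$ for all $x$, outside a finite set of primes which depends only on $c$. The parity sheaves over $\Z_p$ are then the intersection complexes, and so their stalks and costalks are free; see~\cite{WB}.
\end{proof}

\section{Core blocks of large reduced weight}

In this section we fix a prime $p$ and prove Theorem~\ref{T:Large}. We begin with one example in level three, spread it to the blocks for which $\rho$ is a rectangle, and then place such a rectangle inside a general block.

\begin{lemma}\label{L:Seed}
There are distinct words $x,y$ in the alphabet $[3]$ with $a_p(x,y)\neq0$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1B.1]{GLTV}, there are $\mathfrak{sl}_3$-webs $W$ and $R$ with the same boundary for which the composition of integral foams of degree zero,
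\[
\Hom^0(R,W)\times\Hom^0(W,R)\longrightarrow\End^0(R)=\Z,
\]
has image $p\Z$. So $R$ is a summand of $W$ in characteristic $0$ but not in characteristic $p$. The foam categories form a $2$-representation which is defined over $\Z$ and is generated by a highest weight object of level three~\cite{LQR}. As in~\cite{MPT} and the proof of Proposition~\ref{P:Dictionary}, over any field they are Morita equivalent to blocks of level three with $e=0$. If the adjustment matrix were the identity, then $W$ would decompose in the same way in both characteristics. So $p$ is exceptional, and we apply Proposition~\ref{P:Dictionary}.
\end{proof}

The first step of the next proof, which moves an example into a single cell, follows an idea of Lanini and McNamara~\cite{LM}.

\begin{lemma}\label{L:Rectangle}
For each $d\geq3$ there is an integer $L$ with the following property. If $\kappa$ has at least $L$ parts, all between $1$ and $d-1$, and their sum is $md$, then $p$ is exceptional for the block of type $((m^d),\kappa)$.
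\end{lemma}

\begin{proof}
Start with the words of Lemma~\ref{L:Seed}. We change them by the operations of Lemma~\ref{L:Moves}. Adding a suitable common suffix makes both of them lattice words, and adding a common prefix then makes them balanced on $[d]$.

Between each pair of consecutive letters, insert the balanced word which consists of $d$ copies of $d$, then $d$ copies of $d-1$, and so on down to $1$. Cut the resulting words into factors of length $d$, and let $q$ be the number of factors in each. A factor either lies inside an inserted word or has the form $1\cdots1\,a\,d\cdots d$, which is weakly increasing. So corresponding factors of $x$ and $y$ have the same $Q$-symbol.

Put $L=qd^3$, and consider the partial sums of $\kappa$ at the positions $0,d^2,2d^2,\dots,L$. Some $q+1$ of them are congruent modulo $d$. This gives $q$ consecutive intervals, each having at least $d^2$ columns and a sum divisible by $d$.

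Let $I$ be the $i$th interval, and let its sum be $(b+1)d$. Append a balanced word of length $bd$ to the $i$th factors of $x$ and $y$. These factors still have the same $Q$-symbol, and their shape is $\pi+(b^d)$ for a partition $\pi$ of $d$. For $0<j,k<d$ we have $\min(k,j)\geq(jk+1)/d$. Hence, for $0<j<d$,
\[
\sum_{t\in I}\min(\kappa_t,j)\geq j(b+1)+\frac{|I|}{d}\geq jb+d\geq\sum_{a\leq j}(\pi_a+b).
\]
So \eqref{E:Kostka} holds, and by Lemma~\ref{L:Moves}(2) we may replace these factors by concatenations of columns of lengths $\kappa_t$, for $t\in I$. We do this for each $i$.

The lengths of the columns outside the $q$ intervals have a sum divisible by $d$. By \eqref{E:Kostka} there is a balanced word $zz'$ with these column lengths, where $z$ accounts for the columns before the intervals. Then $zxz'$ and $zyz'$ are distinct balanced $\kappa$-words with $a_p(zxz',zyz')\neq0$. The result follows from Proposition~\ref{P:Dictionary}.
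\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Large}]
If $r\leq2$ then the reduced weight is always $0$, so assume that $r\geq3$. Choose $L$ to satisfy Lemma~\ref{L:Rectangle} for all $3\leq d\leq r$. Define
\[
f(\ell)=\ell+(2\ell+1)r^2L,\qquad \ell_0=0,\qquad \ell_{i+1}=f(\ell_i),
\]
and let $B$ be a block of type $(\rho,\kappa)$ with $\rw(B)>r\ell_r$.

Two consecutive entries of the moving vector exceed $\ell_r$, since otherwise we could take $H=\{h\mid m_h>\ell_r\}$. Also, one of the $r$ ranges $(\ell_i,\ell_{i+1}]$ with $i<r$ contains no entry. Note that $m_0=m_r=0$. So there are $\ell$, $g\geq0$ and $d\geq3$ with $g+d\leq r$ such that
\[
m_g\leq\ell,\qquad m_{g+d}\leq\ell,\qquad m_j>f(\ell)\quad\text{for }g<j<g+d.
\]
Call column $t$ \emph{active} if $g<\kappa_t<g+d$. By \eqref{E:m},
\[
2m_j-m_{j-1}-m_{j+1}=\#\{t\mid\kappa_t=j\}-(\rho_j-\rho_{j+1}).
\]
Summing over $g<j<g+d$ shows that there are at least $2(f(\ell)-\ell)\geq(2\ell+1)dL$ active columns. Among any $dL$ successive active columns, the pigeonhole principle gives a run of at least $L$ for which $\sum(\kappa_t-g)$ is divisible by $d$. Choose $2\ell+1$ disjoint runs of this kind, each with at most $dL$ members. We call the intervals which they span \emph{windows}.

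Form $\kappa^\circ$ from $\kappa$ by changing each active part in each window to $g$ or $g+d$, keeping the sum over the window fixed. By concavity, this does not increase any of the sums $\sum\min(\kappa_t,j)$ over a window. It does not change $m_j$ for $j\leq g$ or $j\geq g+d$, and it lowers each other $m_j$ by at most $(2\ell+1)r^2L$. So all the $m_j$ remain non-negative, and by \eqref{E:Kostka} there is a lattice word $z\in\W(\rho,\kappa^\circ)$.

For $j=g$ and $j=g+d$, the non-negative numbers $\min(|S|,j)-|S\cap[j]|$, taken over the columns $S$ of $z$, sum to $m_j\leq\ell$. So there is a window $I$ in which they all vanish. In this window, each altered column of $z$ is $[g]$ or $[g+d]$, and each other column is contained in $[g]$ or contains $[g+d]$. On each of the other windows, use \eqref{E:Kostka} to replace $z$ by a Knuth equivalent word with the original column lengths.

Let $k$ be the number of active columns in $I$, let $\eta$ be the sequence of their original lengths, and write $\sum(\eta_t-g)=md$. Adding $g$ full rows to the matrices does not change the algebra in Lemma~\ref{L:Linear}. So, by Lemma~\ref{L:Rectangle}, $p$ is exceptional for the type $((k^g,m^d),\eta)$. Hence there are distinct lattice $\eta$-words $x^\circ,y^\circ$ of content $(k^g,m^d)$ with $a_p(x^\circ,y^\circ)\neq0$. All their columns contain $[g]$ and are contained in $[g+d]$. The altered columns of $z$ in $I$ also form a lattice word of this content, which is therefore Knuth equivalent to $x^\circ$ and to $y^\circ$.

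Substitute the columns of $x^\circ$, and then those of $y^\circ$, for these columns of $z$. We obtain distinct words $x,y\in\W(\rho,\kappa)$. In each of $x$, $y$ and $z$, Lemma~\ref{L:Moves}(4) allows us to move these $k$ columns to the front of the window. It follows that $x$ and $y$ are Knuth equivalent to $z$, and so are lattice words. It also follows, using Lemma~\ref{L:Moves}(1), that $a_p(x,y)=a_p(x^\circ,y^\circ)\neq0$. By Proposition~\ref{P:Dictionary}, $p$ is exceptional for $B$.
\end{proof}

\begin{remark}
The level must be fixed in Theorem~\ref{T:Large}. The block of type $((1^{2k}),(k,k))$ has moving vector $(1,2,\dots,k,\dots,2,1)$, so its reduced weight tends to infinity with $k$. It has only one simple module, and so it has no exceptional primes.
\end{remark}

\begin{thebibliography}{AMRW}

\bibitem[AMRW]{AMRW} P.~Achar, S.~Makisumi, S.~Riche and G.~Williamson, \emph{Koszul duality for Kac--Moody groups and characters of tilting modules}, J. Amer. Math. Soc. \textbf{32} (2019).

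\bibitem[AR]{AR} P.~Achar and S.~Riche, \emph{Modular perverse sheaves on flag varieties II: Koszul duality and formality}, Duke Math. J. \textbf{165} (2016).

\bibitem[Br]{Br} J.~Brundan, \emph{Dual canonical bases and Kazhdan--Lusztig polynomials}, J. Algebra \textbf{306} (2006).

\bibitem[BK1]{BK1} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem[BK2]{BK2} J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009).

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal O$}, Represent. Theory \textbf{15} (2011).

\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008).

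\bibitem[CT]{CT} J.~Chuang and K.~M.~Tan, \emph{Scopes equivalence for blocks of Ariki--Koike algebras}, arXiv:2608.11568.

\bibitem[F]{F} M.~Fayers, \emph{Core blocks of Ariki--Koike algebras}, J. Algebraic Combin. \textbf{26} (2007).

\bibitem[FK]{FK} I.~Frenkel and M.~Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. \textbf{87} (1997).

\bibitem[FKK]{FKK} I.~Frenkel, M.~Khovanov and A.~Kirillov, Jr., \emph{Kazhdan--Lusztig polynomials and canonical basis}, Transform. Groups \textbf{3} (1998).

\bibitem[GLTV]{GLTV} T.~Goertzen, A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, \emph{Hexagonal webs, Schubert torsion and Kazhdan--Lusztig coefficients}, arXiv:2612.26103.

\bibitem[Je]{Je} L.~T.~Jensen, \emph{The ABC of $p$-cells}, Selecta Math. \textbf{26} (2020).

\bibitem[JP]{JP} L.~T.~Jensen and L.~Patimo, \emph{On the induction of $p$-cells}, arXiv:1911.08969.

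\bibitem[JW]{JW} L.~T.~Jensen and G.~Williamson, \emph{The $p$-canonical basis for Hecke algebras}, arXiv:1510.01556.

\bibitem[KKKO]{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. \textbf{1} (2010).

\bibitem[LM]{LM} M.~Lanini and P.~McNamara, \emph{Singularities of Schubert varieties within a right cell}, SIGMA \textbf{17} (2021).

\bibitem[LQR]{LQR} A.~Lauda, H.~Queffelec and D.~Rose, \emph{Khovanov homology is a skew Howe $2$-representation of categorified quantum $\mathfrak{sl}_m$}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[LQ]{LQ} Y.~Li and X.~Qi, \emph{Moving vectors I: representation type of blocks of Ariki--Koike algebras}.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

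\bibitem[LR]{LR} S.~Lyle and O.~Ruff, \emph{Graded decomposition numbers of Ariki--Koike algebras for blocks of small weight}, arXiv preprint, 2013.

\bibitem[MPT]{MPT} M.~Mackaay, W.~Pan and D.~Tubbenhauer, \emph{The $\mathfrak{sl}_3$-web algebra}, Math. Z. \textbf{277} (2014).

\bibitem[Ma]{Ma} R.~Maksimau, \emph{Canonical basis, KLR algebras and parity sheaves}, J. Algebra \textbf{422} (2015).

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Quiver Hecke algebras and $2$-Lie algebras}, Algebra Colloq. \textbf{19} (2012).

\bibitem[Sp]{Sp} L.~Speyer, \emph{The minimal counterexample to James's conjecture}, arXiv:2601.08218.

\bibitem[We]{We} B.~Webster, \emph{Tensor product algebras, Grassmannians and Khovanov homology}, arXiv:1312.7357.

\bibitem[W1]{W1} G.~Williamson, \emph{On an analogue of the James conjecture}, Represent. Theory \textbf{18} (2014).

\bibitem[W2]{W2} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. \textbf{30} (2017).

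\bibitem[WB]{WB} G.~Williamson, \emph{Modular intersection cohomology complexes on flag varieties}, with an appendix by T.~Braden, Math. Z. \textbf{272} (2012).

\bibitem[Z]{Z} A.~Zelevinsky, \emph{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. \textbf{17} (1983).

\end{thebibliography}

\end{document}
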